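\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sec}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\ee}{\mathbf e}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\begin{abstract}
We compute all cohomology groups of a linearizable line bundle on a toroidal
group, and decide when they are Hausdorff and when they are finite dimensional.
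This solves a problem of Abe on every toroidal theta group, hence on almost every
toroidal group. For arbitrary line bundles on arbitrary toroidal groups we prove
an index theorem with the optimal range of degrees.
\end{abstract}

\title{Cohomology of line bundles on toroidal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The cohomology of a line bundle $L$ on a compact complex torus can be read off
from its Appell--Humbert data. Suppose that the Hermitian form of $L$ has $s^-$
negative eigenvalues and a kernel of dimension $d$. By the index theorem of
Mumford and Kempf (see \cite{Mum}) the cohomology lies in degrees
$s^-,\dots,s^-+d$. Either it vanishes or
$$\dim H^{s^-+j}(X,L)=\mu\binom dj,$$
where $\mu$ is the Pfaffian of the non-degenerate part of $c_1(L)$.

Much less is known for a {\it toroidal group}, that is, a quotient
$X=\C^n/\Lambda$ by a discrete subgroup, not necessarily of rank $2n$, on which
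all holomorphic functions are constant. Here small divisors appear, and the
cohomology may be non-Hausdorff. Kazama \cite{Kaz} computed $H^q(X,\O)$. Abe
\cite{Abe} stated the problem of determining $H^q(X,L)$ for every holomorphic line
bundle, and solved it for flat bundles. Cohomology with compact support of flat
bundles on surfaces is studied in \cite{KT}. For $c_1(L)\ne0$ there is a
substantial theory of global sections (see \cite{AK}, \cite{CC}, \cite{Tak}). In
higher degrees the best general result that we know is the vanishing theorem of
Chan \cite{Chan}. To state it, let $F$ be the largest complex subspace of
$\R\Lambda$ and let $m=\dim_\C F$. The Chern class $E$ of $L$ is an alternating
form on $\R\Lambda$, and it defines a Hermitian form on $F$, of signature
$(s^+,s^-)$ say. Chan proves that $H^q(X,L)=0$ unless $s^-\le q\le m-s^+$. The
groups inside this range are left undetermined.

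We show that the Hermitian form does not determine the index. Let $d$ be the
dimension of the largest complex subspace of $F\cap\ker E$, and put
$$k=m-s^+-d.$$
Then, for every line bundle on every toroidal group, $H^q(X,L)=0$ unless
$k\le q\le k+d$. For every Chern class this range is optimal (Theorem
\ref{index}). On a compact torus $k=s^-$. In general $k-s^-$ counts the null
directions of the Hermitian form which $E$ pairs with directions outside $F$.
Each of them raises the index by one.

For linearizable bundles, those given by classical theta factors, we determine
the groups themselves (Theorem \ref{main}). The Hausdorff quotient of
$H^{k+j}(X,L)$ is a sum of $\binom dj$ copies of one explicit Fr\'echet space. A
single Diophantine condition decides whether there is a non-Hausdorff part. If
$X$ is a {\it theta group}, which is so for all $\Lambda$ outside a set of measure
zero, then every line bundle is linearizable, and Abe's problem is solved
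completely. The remaining, {\it wild}, groups also carry non-linearizable bundles.
For these we prove in addition that $H^k(X,L)$ is Hausdorff and infinite
dimensional when $F\cap\ker E=0$. We do not determine the groups in the range
$k\le q\le k+d$ for non-linearizable bundles with $F\cap\ker E\ne0$.

The paper is organized in the following way. In section 2 we express $H^q(X,L)$
through $m$ commuting operators on a space of entire functions, and sort these
operators into five types. Section 3 treats linearizable bundles. In section 4 we
pass to the universal cover, where the non-linear part of $L$ can be removed, and
return by means of the cohomology and the homology of $\Lambda$. Section 5
contains examples.

Several of the tools are well known. Computing cohomology on a Stein manifold
fibered over $X$ is a device of \cite{EGW}. Zharkov \cite{Zh} computes the higher
cohomology of line bundles on compact tori from the difference operators of the
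lattice acting on entire functions. We use the same operators in section 4, on
functions with growth conditions. For the structure sheaf of a toroidal group the
cohomology of the lattice is studied in \cite{MU}. The calculation in section 3 is
a complex counterpart of that in \cite{CF} for real isotropic subalgebras of the
Heisenberg algebra. The main new points are the treatment of the null directions,
and the use of Sato's purity theorem to make them count for non-linearizable
bundles as well.

\begin{notations}
We write $\ee(z)=e^{2\pi iz}$. The complex structure of $\C^n$ is denoted by $J$,
and $i$ is kept for scalars in complexifications. For a linear form $\sigma$ and
a subspace $U$, $|\sigma|_U$ is the norm of the restriction. Fr\'echet spaces come
with increasing seminorms $\|\cdot\|_R$, $R\ge1$. If an abelian Lie algebra $\ff$
acts on $\VV$, then $H^q(\ff,\VV)$ is the cohomology of the Koszul complex
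$\VV\otimes\wedge^\bullet\ff^*$, with the quotient topology. By the open mapping
theorem a continuous quasi-isomorphism of Fr\'echet complexes induces
homeomorphisms on cohomology.
\end{notations}

\section{Line bundles on toroidal groups}

Let $X=\C^n/\Lambda$ be a toroidal group. We allow $X$ to be compact. Put
$W=\R\Lambda$, $F=W\cap JW$ and
$\Lambda^*=\mathrm{Hom}(\Lambda,\Z)\subset W^*$. That $X$ is toroidal means that
$W+JW=\C^n$ and that no non-zero $\tau\in\Lambda^*$ vanishes on $F$
\cite[Theorem 1.1.4]{AK}. The rank of $\Lambda$ is $n+m$.

\subsection{A Stein model}
The map $W_\C\to\C^n$, $x+iy\mapsto x+Jy$, is onto, and its kernel is
$$\ff=\{a+iJa\ |\ a\in F\}.$$
Hence the Stein manifold $Y=W_\C/\Lambda\cong(\C^*)^{n+m}$ is a principal
$\ff$-bundle $\varpi:Y\to X$. For a line bundle $L$ on $X$, differentiation along
the fibers makes $\ff$ act on the sections of $\varpi^*L$.

\begin{lemma}\label{stein}
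$H^q(X,L)\cong H^q(\ff,H^0(Y,\varpi^*L))$ as topological vector spaces.
\end{lemma}
\begin{proof}
Take a countable Stein covering $\{X_j\}$ of $X$ over whose members $\varpi$ is
trivial. Consider the \v Cech cochains of $\{\varpi^{-1}X_j\}$ with values in
$\varpi^*L\otimes\wedge^\bullet\ff^*$. By Theorem B this double complex resolves
the Koszul complex of global sections. By the holomorphic Poincar\'e lemma along
the fibers it also resolves the \v Cech complex of $L$.
\end{proof}

\subsection{Normal form of a line bundle}
Let $E$ be an integral alternating form on $\Lambda$, extended bilinearly to
$W_\C$. Let $\chi:\Lambda\to U(1)$ be a semicharacter, so that
$\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')(-1)^{E(\lambda,\lambda')}$.
For $u\in W_\C$ and $\lambda\in\Lambda$ define operators on $\O(W_\C)$ by
\begin{gather*}
T_uf(w)=e^{\pi iE(w,u)}f(w+u),\qquad \nabla_u=\partial_u+\pi iE(w,u),\\
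\rho_\lambda f(w)=\chi(\lambda)^{-1}e^{-\pi iE(w,\lambda)}f(w+\lambda).
\end{gather*}
The $\rho_\lambda$ give an action of $\Lambda$ which commutes with $T_u$ and
$\nabla_u$, and
\begin{equation}\label{heis}
T_uT_v=e^{\pi iE(u,v)}T_{u+v},\qquad [\nabla_u,\nabla_v]=2\pi iE(u,v).
\end{equation}
Let $\Sec$ be the space of $\Lambda$-invariant entire functions. It is the space
of sections of a line bundle on $Y$ with Chern class $E$, in the sign convention
of Appell and Humbert.

The next lemma is a form of Vogt's decomposition \cite{Vogt}. Its last assertion
is the idea behind Takayama's weak $\partial\bar\partial$-lemma \cite{Tak}.

\begin{lemma}\label{normal}
Let $L$ be a line bundle on $X$ with Chern class $E$. Then $E$ vanishes on $\ff$.
For a suitable $\chi$ one can identify $H^0(Y,\varpi^*L)$ with $\Sec$ so that
$u\in\ff$ acts by
\begin{equation}\label{D}
D_u=\nabla_u+2\pi i\sum_{\tau\in\Lambda^*\setminus0}c_\tau\,\tau(u)\,\ee(\tau(w)),
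\end{equation}
where $\sum|c_\tau|\,|\tau|_F\,e^{R|\tau|}<\infty$ for all $R$. All such data
define line bundles on $X$. Replacing finitely many $c_\tau$ by zero does not
change the isomorphism class.
\end{lemma}
\begin{proof}
Line bundles on the Stein manifold $Y$ are classified by their Chern classes. So
$H^0(Y,\varpi^*L)\cong\Sec$ for any $\chi$, and $u$ acts by $\nabla_u+\alpha_u$
with $\alpha\in\O(Y)\otimes\ff^*$. These operators commute, that is,
$$2\pi iE(u,v)+\partial_u\alpha_v-\partial_v\alpha_u=0.$$
Expand $\alpha=\sum\alpha_\tau\ee(\tau)$. The constant term gives $E|_\ff=0$. The
other terms give $\tau|_\ff\wedge\alpha_\tau=0$. As $\tau|_\ff\neq0$, we get
$\alpha_\tau=2\pi ic_\tau\tau|_\ff$. For real $\tau$ the norms $|\tau|_\ff$ and
$|\tau|_F$ are comparable, which gives the growth condition. Every element of
$\ff^*$ is the restriction of a real form, so $\alpha_0=2\pi i\beta|_\ff$ with
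$\beta\in W^*$. Multiplication by $\ee(\beta)$ changes $\chi$ and removes
$\alpha_0$.

Conversely, the fibers of $\varpi$ are contractible, so the local solutions of
$Df=0$ form a line bundle on $X$. Multiplication by $\exp(c_\tau\ee(\tau))$ removes
the term with index $\tau$.
\end{proof}

\begin{defn}
The bundle with all $c_\tau=0$ is denoted by $L(E,\chi)$. Such bundles are called
{\it linearizable}.
\end{defn}

These are exactly the bundles given by theta factors, that is, by exponentials of
affine functions. Indeed, on $W_\C$ a theta factor is brought to the form
$\rho_\lambda$ by the exponential of a quadratic polynomial. Then $\alpha$ is
affine and periodic, hence constant. In the other direction, since $E|_\ff=0$,
such an exponential conjugates all $\nabla_u$, $u\in\ff$, to $\partial_u$.

One calls $X$ a {\it theta group} if $|\tau|_F\ge e^{-C|\tau|}$ for some $C$ and
all non-zero $\tau\in\Lambda^*$, and {\it wild} otherwise. By the Borel--Cantelli
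lemma almost every toroidal group of given dimension and rank is a theta group. On
a theta group $\sum c_\tau\ee(\tau)$ converges on $Y$, so every line bundle is
linearizable \cite{Vogt}.

\subsection{The index}
Since $E|_\ff=0$, the form $h(a,b)=E(Ja,b)+iE(a,b)$ on $F$ is Hermitian. Let
$(s^+,s^-)$ be its signature. Let $W_0$ be the kernel of $E$ in $W$. It is spanned
by $\Lambda_0=\Lambda\cap W_0$. Let $2g$ be the rank of $E$, and $\mu$ its
Pfaffian on $\Lambda/\Lambda_0$ (with $\mu=1$ if $g=0$). Put
$$U=F\cap W_0,\quad F_0=U\cap JU,\quad d=\dim_\C F_0,\quad k=m-s^+-d.$$
We call $k$ the {\it index} of $L$.

\begin{lemma}\label{types}
There are a complement $W_1$ to $W_0$ in $W$, a basis $\xi_1,\eta_1,\dots,
\xi_g,\eta_g$ of $W_1$ which is symplectic with $E(\xi_j,\eta_j)=1$, and a basis
of $\ff$, such that each vector $u=a+ib$ of the last basis has one of the
following types.

\smallskip
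\begin{center}
\begin{tabular}{lll}
{\bf Type I}: & $a=\eta_j,\ b=\xi_j$ & ($s^+$ vectors),\\
{\bf Type II}: & $a=\eta_j,\ b=-\xi_j$ & ($s^-$ vectors),\\
{\bf Type III}: & $a=\eta_j,\ b=\eta_{j'}$ & ($\nu'$ vectors),\\
{\bf Type IV}: & $a=\eta_j,\ b\in W_0$ & ($\nu$ vectors),\\
{\bf Type V}: & $a,b\in W_0$ & ($d$ vectors).
\end{tabular}
\end{center}
\smallskip
The indices $j,j'$ that occur are all distinct. The vectors $a,b$ of type V form a
real basis of $F_0$. Together with the vectors $b$ of type IV they form a real
basis of $U$.
\end{lemma}
\begin{proof}
We choose a complex basis of $F$ and put $u=a+iJa$ for each of its vectors $a$.
The null space of $h$ contains $U$. Take a complex basis of $F_0$ (type V), and a
real basis $b_1,\dots,b_\nu$ of a complement to $F_0$ in $U$. The $b_j$ are
independent over $\C$ modulo $F_0$. Indeed, if $x+Jx'\in F_0$ with $x,x'$ in their
real span, then $x'\in U\cap JU=F_0$, so $x'=0$ and $x=0$. Take $a_j=-Jb_j$ (type
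IV). Complete to a basis of the null space (type III), and add $h$-orthogonal
vectors with $h(a,a)=\pm1$ (types I and II).

The vectors $a,Ja$ which do not lie in $U$ are independent modulo $W_0$. Choose
$W_1$ containing them. They have the pairings of a part of a symplectic basis, and
we complete this basis.
\end{proof}

Let $r$ be the number of indices that do not occur. Then
\begin{equation}\label{count}
k=s^-+\nu'+\nu,\qquad g=(m-d)+\nu'+r,\qquad \nu=\dim_\R U-2d.
\end{equation}
In particular $\nu$, $\nu'$ and $r$ depend only on $X$ and $E$.

\section{Linearizable bundles}

\subsection{Equations in one variable}
For a Fr\'echet space $\VV$ let $\GG(\R^l;\VV)$ be the space of entire functions
$f:\C^l\to\VV$ for which all the seminorms
$$\|f\|_R=\sup\big\{e^{R\sum|\RE t_j|}\,\|f(t)\|_R\ \big|\ |\IM t_j|\le R
\text{ for all }j\big\}$$
are finite. Clearly $\GG(\R^{l+l'};\VV)=\GG(\R^l;\GG(\R^{l'};\VV))$. Real linear
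substitutions and multiplication by $\ee(\text{real quadratic form})$ are
automorphisms of this space. So are partial Fourier transforms, as one sees by
shifting the contour.

\begin{lemma}\label{one}
{\rm(a)} If $f\in\GG(\R;\VV)$ vanishes at $c\in\C$, then
$\|f/(t-c)\|_R\le C_R\|f\|_{R+3}$ with $C_R$ independent of $c$.

{\rm(b)} $\partial_t+2\pi t$ is surjective on $\GG(\R;\VV)$, with kernel
$e^{-\pi t^2}\VV$.

{\rm(c)} $\partial_t-2\pi t$ is injective on $\GG(\R;\VV)$, and
$f\mapsto\int_\R e^{-\pi t^2}f\,dt$ identifies its cokernel with $\VV$.

{\rm(d)} Multiplication by $t+it'$ is injective on $\GG(\R^2;\VV)$, and
restriction to the line $t+it'=0$ identifies its cokernel with $\O(\C;\VV)$.
\end{lemma}
\begin{proof}
(a) On one of the circles $|z-t|=1$, $|z-t|=3$ we have $|z-c|\ge1$. Apply the
maximum principle.

(b) The equation with right side $f$ is solved by
$\int_0^te^{\pi(s^2-t^2)}f(s)\,ds$. Integrate from $0$ to $i\,\IM t$ and then
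horizontally. On the strip $|\IM t|\le R$ the exponential is at most
$C_Re^{-\pi\delta^2}$, where $\delta=|\RE t|-|\RE s|\ge0$. This absorbs the ratio
$e^{R\delta}$ of the weights.

(c) The homogeneous solutions $e^{\pi t^2}v$ do not decay. The integral is
surjective and vanishes on the image. If it vanishes on $f$, then the function
$-\int_t^{t\pm\infty}e^{\pi(t^2-s^2)}f(s)\,ds$ does not depend on the sign, and it
solves the equation. Taking the sign of $\RE t$ gives the required bound.

(d) By (a) the image is the kernel of the restriction. Use $\zeta=t-it'$ as the
coordinate on the line. An entire function $\sum v_j\zeta^j$ is the restriction of
$$e^{-t^2-t'^2}\sum_jv_j\big((t-it')e^{-t^2-t'^2}\big)^j.$$
The expression in brackets is bounded on every strip, so this function lies in
$\GG(\R^2;\VV)$.
\end{proof}

In a Koszul complex a surjective operator may be dropped if the space is replaced
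by its kernel. An injective operator may be dropped if the space is replaced by
its cokernel and the degree is shifted by one. If one of the operators is
bijective, the complex is acyclic.

Suppose that commuting operators $\nabla_w$, $w\in W_0$, depending linearly on
$w$, act on $\VV$. The {\it standard action} of $W_\C$ on $\GG(\R^g;\VV)$ is given
by these and by
$$\nabla_{\xi_j}=\partial/\partial t_j,\qquad\nabla_{\eta_j}=2\pi it_j.$$
Up to constant factors, the vectors of types I, II and III act by the operators in
(b), (c) and (d). They involve different variables, and can be dropped one after
another. This proves the following.

\begin{lemma}\label{reduce}
Put $\VV^\flat=\O(\C^{\nu'};\GG(\R^r;\VV))$. For the standard action,
$H^q(\ff,\GG(\R^g;\VV))$ is topologically isomorphic to the cohomology in degree
$q-s^--\nu'$ of the Koszul complex on $\GG(\R^\nu;\VV^\flat)$ of the $\nu+d$
operators
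$$t_j+\tfrac1{2\pi}\nabla_{b_j}\quad(1\le j\le\nu),\qquad
\nabla_u\quad(u\text{ of type V}).$$
In particular it vanishes for $q>k+d$.
\end{lemma}

\subsection{Calculation of $H^q(X,L)$}
Let $L=L(E,\chi)$. The restriction of $\chi$ to $\Lambda_0$ is a character. Put
$$\Sigma=\{\sigma\in W_0^*\ |\ \ee(\sigma)=\chi\text{ on }\Lambda_0\},\qquad
\Sigma_0=\{\sigma\in\Sigma\ |\ \sigma\text{ vanishes on }F_0\}.$$
The set $\Sigma$ is a coset of the lattice $\Lambda_0^*$. Let $\mathcal A$ be the
space of families $(v_\sigma)_{\sigma\in\Sigma}$ in $\C^\mu$ with
$\sup e^{R|\sigma|}|v_\sigma|<\infty$ for all $R$. Let $\nabla_w$, $w\in W_0$,
multiply $v_\sigma$ by $2\pi i\sigma(w)$.

\begin{lemma}\label{svn}
The space $\Sec$ with the operators $\nabla_w$ is isomorphic to
$\GG(\R^g;\mathcal A)$ with the standard action.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of $\rho$-invariant functions on $W$ which
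are square integrable modulo $\Lambda$. The $T_w$, $w\in W$, act on it unitarily.
The space $\Sec$ consists of the entire vectors, those $f$ for which
$w\mapsto T_wf$ extends to an entire map $W_\C\to\mathcal H$. Indeed, for an
entire vector all covariant derivatives of $T_wf$ are entire in $w$ too. By the
Sobolev lemma $f(w)=T_wf(0)$ is then an entire function. The converse is clear.
The topology of $\Sec$ is given by the seminorms $\sup_{|w|\le R}\|T_wf\|$.

Fourier expansion along $W_0/\Lambda_0$ gives
$\mathcal H=\bigoplus_{\sigma\in\Sigma}\mathcal H_\sigma$, where $T_w$ acts on
$\mathcal H_\sigma$ by $\ee(\sigma(w))$ for $w\in W_0$. By the Stone--von Neumann
theorem and the Weil--Brezin decomposition \cite{Brezin}, the action of $W_1$ on
$\mathcal H_\sigma$ is a sum of $\mu$ copies of the Schr\"odinger representation
on $L^2(\R^g)$. There the imaginary vectors act by imaginary translations and by
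real exponentials, so the entire vectors form $\GG(\R^g;\C)$ (cf. \cite{Good}).
Finally, for $y\in W_0$ the operator $T_{iy}$ multiplies $\mathcal H_\sigma$ by
$e^{-2\pi\sigma(y)}$. This accounts for the weights $e^{R|\sigma|}$. Since
$\sum e^{-|\sigma|}<\infty$, it does not matter whether we take square sums or
suprema over $\sigma$.
\end{proof}

Put $Q=\O(\C^{\nu'};\GG(\R^r;\C^\mu))$. Let $M$ be the Fr\'echet space of families
$(v_\sigma)_{\sigma\in\Sigma_0}$ in $Q$ such that
$$\sup\big\{e^{R|\sigma|}\|v_\sigma\|_R\ \big|\ \sigma\in\Sigma_0,\
|\sigma|_U\le R\big\}<\infty\quad\text{for all }R.$$
The relevant Diophantine condition is the following.
\begin{itemize}
\item[(D)] For every $B$ there is a $C$ such that
$|\sigma|_{F_0}\ge e^{-C(1+|\sigma|)}$ for all
$\sigma\in\Sigma\setminus\Sigma_0$ with $|\sigma|_U\le B$.
\end{itemize}

\begin{thm}\label{main}
Let $L=L(E,\chi)$. Then $H^q(X,L)=0$ unless $k\le q\le k+d$, and
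$$H^{k+j}(X,L)\cong M^{\oplus\binom dj}\oplus N^j,\qquad 0\le j\le d,$$
as topological vector spaces, where $N^j$ is the closure of zero.

{\rm(a)} $N^0=0$. If {\rm(D)} holds, then all $N^j$ vanish. If {\rm(D)} fails,
then $N^1,\dots,N^d$ are all infinite dimensional.

{\rm(b)} $M=0$ if and only if $\Sigma_0$ is empty. If $\Sigma_0$ is not empty, if
$g=m-d$, and if $F_0$ has dense image in $W_0/\Lambda_0$, then $\dim M=\mu$. In
all other cases a non-zero $M$ is infinite dimensional.
\end{thm}
\begin{proof}
For $0\le j\le\nu$ let $\MM_j$ be the space of families
$(f_\sigma)_{\sigma\in\Sigma}$, where $f_\sigma\in\GG(\R^{\nu-j};Q)$ is a function
of $t_{j+1},\dots,t_\nu$, for which the seminorms
$$\sup\big\{e^{R|\sigma|}\|f_\sigma\|_R\ \big|\
|\sigma(b_1)|,\dots,|\sigma(b_j)|\le R\big\}$$
are finite. By Lemmas \ref{stein}, \ref{svn} and \ref{reduce} we have to compute a
Koszul complex on $\MM_0$, shifted by $s^-+\nu'$. The operators of type IV
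multiply $f_\sigma$ by $z_j=t_j+i\sigma(b_j)$.

We claim that the sequence
$$0\longrightarrow\MM_{j-1}\overset{z_j}{\longrightarrow}\MM_{j-1}
\longrightarrow\MM_j\longrightarrow0$$
is exact, where the last map evaluates $f_\sigma$ at $z_j=0$. This map is
continuous. Exactness in the middle is Lemma \ref{one}(a). To prove surjectivity,
take $(v_\sigma)\in\MM_j$. For $l\in\Z$ put
$$f^{(l)}_\sigma=v_\sigma\,e^{-z_j^2+i\theta_lz_j}\quad\text{if }\
l\le\sigma(b_j)<l+1,$$
and $f^{(l)}_\sigma=0$ otherwise. For any real $\theta_l$ this is an element of
$\MM_{j-1}$. Let $|l|\ge3$. On the strip $|\IM t_j|\le|l|-2$ the number $\IM z_j$
has the sign of $l$ and absolute value at least $1$. So if $\theta_l$ has the sign
of $l$ and $|\theta_l|$ is large, then $\|f^{(l)}\|_{|l|-2}\le2^{-|l|}$. Hence
$\sum_lf^{(l)}$ converges in $\MM_{j-1}$, and it maps to $(v_\sigma)$.

Thus we can drop the operators of type IV, and the total shift becomes $k$. What
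remains is the complex $\MM_\nu\otimes\wedge^\bullet\C^d$. Its differential acts
on the component $\sigma$ by $\delta_\sigma\wedge$, where $\delta_\sigma\in\C^d$
has norm comparable to $|\sigma|_{F_0}$. The complex splits according to
$\Sigma=\Sigma_0\sqcup(\Sigma\setminus\Sigma_0)$. The first summand is
$M\otimes\wedge^\bullet\C^d$ with zero differential. Let $N^j$ be the cohomology
of the second.

Each single component of the second summand is acyclic, with a contracting
homotopy of norm $|\delta_\sigma|^{-1}$. Hence $N^0=0$. Every cocycle is the limit
of its truncations to finitely many $\sigma$, and these are coboundaries. So zero
is dense in $N^j$. If $|\sigma(b_1)|,\dots,|\sigma(b_\nu)|\le R$ and
$|\delta_\sigma|\le1$, then $|\sigma|_U$ is bounded in terms of $R$. Under (D) the
homotopies therefore add up to a continuous operator, and $N^j=0$.

Suppose that (D) fails. Then there are distinct $\sigma_l$ such that
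$|\sigma_l|_U$ is bounded and $\delta_l=\delta_{\sigma_l}$ satisfies
$0<|\delta_l|<e^{-l(1+|\sigma_l|)}$. Let $1\le j\le d$. Choose a unit vector
$\omega_l\in\wedge^j\C^d$ divisible by $\delta_l$, and a non-zero $v\in Q$. For
$0<\theta<1$ the family with the component $|\delta_l|^\theta v\otimes\omega_l$ at
$\sigma_l$, and zero elsewhere, is a cocycle. Take a non-trivial linear
combination of these cocycles, and let $\theta$ be the least exponent in it. The
component at $\sigma_l$ of a primitive would have seminorm at least
$c|\delta_l|^{\theta-1}$, with $c>0$, for large $l$. This is unbounded, so there
is no primitive. Hence $N^j$ is infinite dimensional, and (a) is proved.

For (b) note that $M$ contains all finitely supported families. By \eqref{count}
we have $\dim Q=\mu$ if $g=m-d$, and $\dim Q=\infty$ otherwise. If $\Sigma_0$ is
not empty, it is a coset of the group of all $\tau\in\Lambda_0^*$ that vanish on
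$F_0$. This group is zero if $F_0$ is dense in $W_0/\Lambda_0$, and infinite
otherwise.
\end{proof}

\begin{remark}
If $d=0$, then $\Sigma_0=\Sigma$ and no Diophantine condition enters. The only
non-zero group is $H^k(X,L)=M$. It is finite dimensional only if $W_0=0$ and
$g=m$, that is, only if $X$ is compact. For compact $X$ we have $F_0=W_0$,
condition (D) holds, and the theorem is that of Mumford and Kempf. The case $E=0$
is the one treated in \cite{Kaz} and \cite{Abe}.
\end{remark}

\section{Arbitrary bundles}

Now let $L$ be any line bundle, in the form \eqref{D}. In general the operators
$D_u$ do not respect the decomposition of Lemma \ref{svn}. We will place $\Sec$
between two spaces of functions on $W_\C$ on which $D$ is conjugate to $\nabla$.

\subsection{Invariants and coinvariants}
For $f\in\O(W_\C)$ and $x,y\in W$ put $[f](x,y)=e^{-\pi E(x,y)}|f(x+iy)|$. Direct
calculation gives
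\begin{equation}\label{bracket}
\begin{split}
[\rho_\lambda f](x,y)&=[f](x+\lambda,y),\\
[T_{a+ib}f](x,y)&=e^{\pi E(a,2y+b)}[f](x+a,y+b).
\end{split}
\end{equation}
Let $\EE$ and $\GG$ be the Fr\'echet spaces of entire functions defined by the
seminorms
$$\sup_{x,\ |y|\le R}e^{-|x|/R}[f](x,y)\qquad\text{and}\qquad
\sup_{x,\ |y|\le R}e^{R|x|}[f](x,y)$$
respectively. On both spaces \eqref{bracket} gives
\begin{equation}\label{growth}
\|T_{a+ib}f\|_R\le e^{C_R(1+|a|)}\|f\|_{2R}\qquad(|b|\le R).
\end{equation}
By the Cauchy estimates $T_uf$ is an entire function of $u$ with values in the
space, and $\nabla_u$ is continuous. Functions in $\O(Y)$ are bounded for bounded
$y$, so $D_u$ is continuous as well. We have continuous maps commuting with $D$,
$$\GG\overset{P}{\longrightarrow}\Sec=\EE^\Lambda\subset\EE,\qquad
P=\sum_{\lambda\in\Lambda}\rho_\lambda.$$

\begin{lemma}\label{descent}
Let $\ff$ act by $D$, and let $l$ be an integer.

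{\rm(a)} If $H^q(\ff,\EE)=0$ for $q<l$, then $H^q(\ff,\Sec)=0$ for $q<l$, and
$H^l(\ff,\Sec)\to H^l(\ff,\EE)$ is injective.

{\rm(b)} If $H^q(\ff,\GG)=0$ for $q>l$, then $H^q(\ff,\Sec)=0$ for $q>l$, and
$P:H^l(\ff,\GG)\to H^l(\ff,\Sec)$ is surjective.
\end{lemma}
\begin{proof}
Choose a basis of $\Lambda$. Let $\rho_1,\dots,\rho_{n+m}$ be the corresponding
operators, and $w_j=x_j+iy_j$ the coordinates. The entire function
$\vartheta(s)=\int_{-\infty}^se^{-\pi v^2}dv$ is bounded on horizontal strips. On
such strips $\vartheta$ decays like a Gaussian to the left, and $1-\vartheta$ to
the right.

(a) Let $\EE_j\subset\EE$ be the invariants of $\rho_1,\dots,\rho_j$. For
$f\in\EE_{j-1}$ consider
$$f'=\sum_{p\ge1}\vartheta(w_j-p)\,\rho_j^{-p}f-
\sum_{p\ge0}(1-\vartheta(w_j+p))\,\rho_j^pf.$$
The terms with $p>|x_j|$ carry a Gaussian factor in $p-|x_j|$. So for bounded $y$
and every $\epsilon>0$ we get $[f']\le C_\epsilon(1+|x|)e^{\epsilon|x|}$. Thus
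$f'\in\EE_{j-1}$, and the sums telescope to $(\rho_j-1)f'=f$. We obtain exact
sequences of $\ff$-modules
$$0\longrightarrow\EE_j\longrightarrow\EE_{j-1}
\xrightarrow{\rho_j-1}\EE_{j-1}\longrightarrow0.$$
As $\EE_0=\EE$ and $\EE_{n+m}=\Sec$, the long exact sequences prove (a).

(b) Let $\GG_j$ consist of the entire functions which are invariant under
$\rho_1,\dots,\rho_j$ and for which $e^{R\sum_{p>j}|x_p|}[f]$ is bounded on
$|y|\le R$, for every $R$. Then $\GG_0=\GG$ and $\GG_{n+m}=\Sec$. It is enough to
show that
$$0\longrightarrow\GG_{j-1}\xrightarrow{\rho_j-1}\GG_{j-1}
\xrightarrow{\sum_p\rho_j^p}\GG_j\longrightarrow0$$
is exact. Injectivity follows from the decay. A function $f\in\GG_j$ is the image
of $(\vartheta(w_j+1)-\vartheta(w_j))f$. If $\sum_p\rho_j^pf=0$, then
$f'=\sum_{p\ge1}\rho_j^{-p}f=-\sum_{p\ge0}\rho_j^pf$ satisfies $(\rho_j-1)f'=f$.
The first expression has the required decay for $x_j\le0$, and the second for
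$x_j\ge0$.
\end{proof}

Choose a real complement to $F$ in $W$, and let $w\mapsto w''$ be the projection
of $W_\C$ along $F_\C$ onto its complexification. Put
$$\psi(w)=\sum_\tau c_\tau\big(\ee(\tau(w))-\ee(\tau(w''))\big).$$
Let $\psi_N$ be the part of this sum with $|\tau|>N$.

\begin{lemma}\label{gauge}
Multiplication by $e^\psi$ is an automorphism of $\EE$ and of $\GG$, and
$D_u=e^{-\psi}\nabla_ue^\psi$ for $u\in\ff$. As $N\to\infty$, the operators
$e^{\pm\psi_N}$ on either space are equicontinuous and tend pointwise to the
identity.
\end{lemma}
\begin{proof}
For $|y|\le R$ the term with index $\tau$ is at most
$$|c_\tau|\,e^{CR|\tau|}\min(2,\,C|\tau|_F|w|).$$
So $\psi$ is entire. By dominated convergence $\psi(x+iy)=o(|x|)$ as
$|x|\to\infty$, uniformly for $|y|\le R$. This gives the first assertion. Since
$u''=0$, the derivative $\partial_u\psi$ is the sum in \eqref{D}. The same bound
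gives $|\psi_N|\le\epsilon_N(1+|x|)$ on $|y|\le R$, with $\epsilon_N\to0$. Hence
$\|(e^{\pm\psi_N}-1)f\|_R\le o(1)\|f\|_{2R}$ in both spaces.
\end{proof}

\subsection{Cohomology on the universal cover}
In this subsection $\ff$ acts by $\nabla$. We first reduce to the standard action.

\begin{lemma}\label{summand}
Let $\VV$ be $\EE$ or $\GG$, and let $W_0$ act on $\VV'=\GG(\R^g;\VV)$ through its
action on $\VV$. Then $\VV$ with the operators $\nabla_w$ is a topological direct
summand of $\GG(\R^g;\VV')$ with the standard action.
\end{lemma}
\begin{proof}
Identify $W_1$ with $\R^{2g}$ by the symplectic basis, and put
$\gamma(v)=e^{-\pi\sum v_j^2}$. By \eqref{growth} the operator
$A=\int_{W_1}\gamma(v)T_v\,dv$ is continuous on $\VV$. For $f\in\VV$ and
$\Phi\in\GG(W_1;\VV)$ put
$$(\iota f)(w)=AT_wf,\qquad\kappa\Phi=\int_{W_1}T_{-w}\Phi(w)\,dw.$$
By \eqref{heis},
$$T_{-w}AT_wf=\int_{W_1}\ee(E(v,w))\,\gamma(v)T_vf\,dv.$$
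The right side is the Fourier transform of the function $\gamma(v)T_vf$, which
lies in $\GG(W_1;\VV)$. Together with \eqref{growth} this shows that
$\iota:\VV\to\GG(W_1;\VV)$ is continuous. So is $\kappa$. Fourier inversion gives
$\kappa\iota f=\gamma(0)f=f$.

Let $u\in W_1$ act on $\GG(W_1;\VV)$ by
$T_u\Phi(w)=e^{\pi iE(w,u)}\Phi(w+u)$, and let $W_0$ act on the values. By
\eqref{heis} the maps $\iota$ and $\kappa$ commute with all these operators. In
the coordinates $w=\sum(x_j\xi_j+x'_j\eta_j)$ the generators are
$\nabla_{\xi_j}=\partial_{x_j}-\pi ix'_j$ and
$\nabla_{\eta_j}=\partial_{x'_j}+\pi ix_j$. The formula
$$\Phi(x,x')=e^{\pi i\,x\cdot x'}\int_{\R^g}\Psi(x+s,s)\,\ee(s\cdot x')\,ds$$
defines an automorphism of $\GG(\R^{2g};\VV)$. On $\Psi(t,s)$ the generators
become $\partial/\partial t_j$ and $2\pi it_j$.
\end{proof}

On $\EE$ there is no expansion in the characters of $W_0$, so the operators of
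type IV need a different argument. We use the following theorem, due to Sato for
scalar functions and to Ion and Kawai \cite[\S2]{IK} in general. For the sheaf
$\O^\VV$ of holomorphic functions with values in a Fr\'echet space,
\begin{equation}\label{sato}
H^l_{\R^\nu}(\C^\nu,\O^\VV)=0\qquad\text{for }l\ne\nu.
\end{equation}

\begin{lemma}\label{purity}
Let $B_1,\dots,B_\nu,C_1,\dots,C_d$ be commuting continuous operators on a
Fr\'echet space $\VV$. Assume that $(t+B_j)^{-1}$ exists and is holomorphic for
$\RE t\ne0$, and is equicontinuous for $|\RE t|\ge1$. Then the Koszul complex of
the operators $t_j+B_j$ and $C_p$ on $\GG(\R^\nu;\VV)$ is exact in degrees less
than $\nu$.
\end{lemma}
\begin{proof}
First we show, in one variable, that $t+B$ is bijective on the quotient
$\O(\C;\VV)/\GG(\R;\VV)$. If $f$ is entire and $(t+B)f\in\GG(\R;\VV)$, then $f$
satisfies the required estimates for $|\RE t|\ge1$. The rest of each strip is
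compact, so $f\in\GG(\R;\VV)$. This is injectivity.

For surjectivity let $f$ be entire. Take a smooth function $\beta$ on $\R$, equal
to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
$\phi=\beta(\RE t)(t+B)^{-1}f$. Write $\partial\phi/\partial\bar t=\sum_{l\in\Z}
\phi_l$, where $\phi_l$ is smooth and supported in $|\RE t|\le2$,
$|\IM t-l|\le1$. The convolution
$$v_l=\phi_l*\frac{e^{-t^2+i\theta_lt}}{\pi t}$$
solves $\partial v_l/\partial\bar t=\phi_l$, and all its seminorms $\|v_l\|_R$ are
finite. For $|l|\ge3$ choose $\theta_l$ of sign opposite to $l$ and so large in
absolute value that $\|v_l\|_{|l|-2}\le2^{-|l|}$. Then $v=\sum v_l$ has finite
seminorms, and $\phi-v$ is entire. The entire function $(t+B)(\phi-v)-f$ equals
$-(t+B)v$ for $|\RE t|\ge2$. So it lies in $\GG(\R;\VV)$, as required.

Apply this to each variable in turn, absorbing the other variables into $\VV$.
Each time the quotient complex is acyclic. We conclude that the Koszul cohomology
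does not change when $\GG(\R^\nu;\VV)$ is replaced by $\O(\C^\nu;\VV)$.

For $I\subset\{1,\dots,\nu\}$ let $\Omega_I\subset\C^\nu$ be the Stein open set on
which $\RE t_j\ne0$ for all $j\in I$. The spaces
$\mathcal C^l=\bigoplus_{|I|=l}\O(\Omega_I;\VV)$ form the \v Cech complex which
computes $H^l_{i\R^\nu}(\C^\nu,\O^\VV)$. By \eqref{sato} it is exact in degrees
less than $\nu$. So is the total complex of the Koszul complexes of the
$\mathcal C^l$. For $I\ne\emptyset$ one of the operators is invertible on
$\O(\Omega_I;\VV)$, so that the Koszul complex of this space is acyclic. Hence the
total complex has the same cohomology as the Koszul complex of
$\mathcal C^0=\O(\C^\nu;\VV)$.
\end{proof}

\begin{prop}\label{cover}
$H^q(\ff,\GG)=0$ for $q>k+d$, and $H^q(\ff,\EE)=0$ for $q<k$. If $U=0$, then
$H^k(\ff,\EE)$ is Hausdorff.
\end{prop}
\begin{proof}
By Lemma \ref{summand} it is enough to consider the standard action, to which
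Lemma \ref{reduce} applies. This gives the first assertion. If $U=0$, then
$\nu=d=0$, and the cohomology of the standard action is the Fr\'echet space
$(\VV')^\flat$ in degree $k$. This gives the last assertion.

Let $b\in W_0$ and $s\in\R$. On $\EE$ formula \eqref{bracket} gives
$\|T_{sb}f\|_R\le e^{|sb|/R'}\|f\|_{R'}$ for every $R'\ge R$. Hence for
$\RE t\ne0$
$$\big(t+\tfrac1{2\pi}\nabla_b\big)^{-1}=
2\pi\int_0^{\pm\infty}e^{-2\pi ts}\,T_{-sb}\,ds,$$
with the sign of $\RE t$. This inverse satisfies the assumptions of Lemma
\ref{purity} on $\EE$, and therefore on the space $(\EE')^\flat$ of $\EE$-valued
functions. So the cohomology vanishes in degrees less than $s^-+\nu'+\nu=k$.
\end{proof}

\subsection{The index theorem}
We can now combine the two descriptions of $\Sec$.

\begin{thm}\label{index}
Let $L$ be any holomorphic line bundle on a toroidal group $X$.

{\rm(a)} $H^q(X,L)=0$ unless $k\le q\le k+d$. There is a bundle with the same
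Chern class whose cohomology is non-zero in all these degrees.

{\rm(b)} If $X$ is not compact and $F\cap\ker E=0$, then $H^k(X,L)$ is an infinite
dimensional Fr\'echet space, and all other groups vanish.
\end{thm}
\begin{proof}
(a) By Lemma \ref{gauge}, Proposition \ref{cover} holds for the action by $D$ as
well. The vanishing now follows from Lemmas \ref{descent} and \ref{stein}. As
$\Lambda_0$ is a direct summand of $\Lambda$, there is a semicharacter $\chi$ which
is trivial on $\Lambda_0$. For it $0\in\Sigma_0$. By Theorem \ref{main} all the
groups of $L(E,\chi)$ in the range are non-zero.

(b) Here $d=0$. By Lemma \ref{descent}(a) the group $H^k(X,L)$ injects
continuously into a Hausdorff space, so it is Hausdorff.

To bound its dimension, write $L$ in the form \eqref{D} and let $L_0=L(E,\chi)$.
By the remark after Theorem \ref{main}, $H^k(X,L_0)$ is infinite dimensional. Fix
$p$. By Lemma \ref{descent}, applied to $L_0$, there are $\nabla$-cocycles
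$z_1,\dots,z_p\in\GG\otimes\wedge^k\ff^*$ such that the classes of the $Pz_j$ in
$H^k(\ff,\EE)$ are independent. This space is Hausdorff. By the Hahn--Banach
theorem there are continuous linear forms $\phi_l$ on $\EE\otimes\wedge^k\ff^*$
which vanish on $\nabla$-coboundaries and satisfy $\phi_l(Pz_j)=\delta_{lj}$.

By Lemma \ref{normal}, for every $N$ the bundle $L$ is also defined by the
operators $D^N_u=e^{-\psi_N}\nabla_ue^{\psi_N}$. The elements
$P(e^{-\psi_N}z_j)$ of $\Sec\otimes\wedge^k\ff^*$ are $D^N$-cocycles. The forms
$\phi_l\circ e^{\psi_N}$ vanish on $D^N$-coboundaries. By Lemma \ref{gauge},
$$\phi_l\big(e^{\psi_N}P(e^{-\psi_N}z_j)\big)\longrightarrow\delta_{lj}
\qquad(N\to\infty).$$
For large $N$ this matrix is invertible. Hence $\dim H^k(X,L)\ge p$, and $p$ was
arbitrary.
\end{proof}

Part (b) applies whenever $h$ is non-degenerate, and then $k=s^-$. By
\eqref{count}, the lower bound $s^-$ of \cite{Chan} is optimal exactly when the
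null space of $h$ lies in $\ker E$.

\section{Examples}

Let $m=1$ and $E\ne0$. Since $F$ is dense in $W/\Lambda$, it does not lie in
$W_0$, and so $d=0$. The cohomology of any line bundle is then concentrated in
degree $0$ if $h>0$, and in degree $1$ if $h\le0$. For a case with $h=0$, let
$\Lambda\subset\C^2$ be generated by
$$\lambda_1=(1,0),\qquad\lambda_2=(\sqrt{-1},\theta),\qquad\lambda_3=(0,1),$$
with $\theta$ real and irrational. Let $E(\lambda_2,\lambda_3)=1$ and
$\lambda_1\in\ker E$. Then $U=W_0=\R\lambda_1$ and $Q=\C$. Only finitely many
$\sigma$ satisfy $|\sigma|_U\le R$. So for $L=L(E,\chi)$ we get
$$H^0(X,L)=0,\qquad H^1(X,L)\cong\C^\Z,$$
with the product topology, whatever the arithmetic nature of $\theta$.

Finite dimensional cohomology can also occur with $h=0$ and $E\ne0$. Take
$\Lambda=\Z^5\subset W=\R^5$, $E=dx_1\wedge dx_2$ and $F=\{x_2=\theta x_1\}$, with
$\theta$ irrational. In $W_0=\{x_1=x_2=0\}$ choose a plane $F_0$ such that
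$|\tau|_{F_0}\ge e^{-C|\tau|}$ for all non-zero $\tau\in\Lambda_0^*$. Give $F$ a
complex structure preserving $F_0$. This defines $\ff$ and a toroidal threefold
$X=W_\C/(\ff+\Lambda)$ with $m=2$ and $d=k=g=\mu=1$. If $\chi$ is trivial on
$\Lambda_0$, then Theorem \ref{main} gives
$$H^0(X,L)=0,\qquad \dim H^1(X,L)=\dim H^2(X,L)=1.$$
This holds even when $\theta$ is so well approximable that $X$ is wild and
$H^1(X,\O)$ is not Hausdorff.

Finally, Theorem \ref{main} does not extend verbatim to non-linearizable bundles
with $U\ne0$. Let $X$ be wild, and take distinct $\tau_l$ with
$|\tau_l|_F<e^{-l|\tau_l|}$. Put $E=0$, $\chi=1$ and $c_{\tau_l}=1$, and let the
other $c_\tau$ be zero. The resulting bundle $L$ is non-trivial, because
$\sum\ee(\tau_l)$ does not converge on $Y$. A non-trivial, topologically trivial
bundle on a toroidal group has no non-zero sections (see
\cite[Theorem 2.9]{BO}). Thus $H^0(X,L)=0$, while $H^0(X,L(0,1))=\C$. So in the
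case which we leave open the cohomology depends on the coefficients $c_\tau$ and
not only on $(E,\chi)$.

\begin{thebibliography}{99}

\bibitem{Abe} Y. Abe, {\it Cohomology groups of sections of homogeneous line
bundles over a toroidal group}, arXiv:1507.05735.

\bibitem{AK} Y. Abe and K. Kopfermann, {\it Toroidal groups}, Lecture Notes in
Math. 1759, Springer, 2001.

\bibitem{BO} L. Battisti and K. Oeljeklaus, {\it Holomorphic line bundles over
domains in Cousin groups and the algebraic dimension of OT-manifolds},
arXiv:1306.3047.

\bibitem{Brezin} J. Brezin, {\it Harmonic analysis on nilmanifolds}, Trans. Amer.
Math. Soc. 150 (1970), 611--618.

\bibitem{CC} F. Capocasa and F. Catanese, {\it Periodic meromorphic functions},
Acta Math. 166 (1991), 27--68.

\bibitem{Chan} T. O. M. Chan, {\it The index theorem for quasi-tori},
Dissertation, Universit\"at Bayreuth, 2013, arXiv:1211.6032.

\bibitem{CF} S. Cosentino and L. Flaminio, {\it Equidistribution for higher-rank
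abelian actions on Heisenberg nilmanifolds}, J. Mod. Dyn. 9 (2015), 305--353.

\bibitem{EGW} M. Eastwood, S. Gindikin and H.-W. Wong, {\it Holomorphic
realization of $\bar\partial$-cohomology and constructions of representations},
J. Geom. Phys. 17 (1995), 231--244.

\bibitem{Good} R. Goodman, {\it Analytic and entire vectors for representations of
Lie groups}, Trans. Amer. Math. Soc. 143 (1969), 55--76.

\bibitem{IK} P. D. F. Ion and T. Kawai, {\it Theory of vector-valued
hyperfunctions}, Publ. Res. Inst. Math. Sci. 11 (1975), 1--19.

\bibitem{Kaz} H. Kazama, {\it $\bar\partial$ cohomology of $(H,C)$-groups}, Publ.
Res. Inst. Math. Sci. 20 (1984), 297--317.

\bibitem{KT} T. Koike and J. Tanaka, {\it Cohomology groups with compact support
for flat line bundles on certain complex Lie groups}, arXiv:2402.10068.

\bibitem{Mum} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

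\bibitem{MU} M. Muta and T. Umeno, {\it Cohomology of the fundamental groups of
toroidal groups}, Osaka J. Math. 44 (2007), 505--530.

\bibitem{Tak} S. Takayama, {\it Adjoint linear series on weakly 1-complete
K\"ahler manifolds II: Lefschetz type theorem on quasi-abelian varieties}, Math.
Ann. 312 (1998), 363--385.

\bibitem{Vogt} C. Vogt, {\it Line bundles on toroidal groups}, J. Reine Angew.
Math. 335 (1982), 197--215.

\bibitem{Zh} I. Zharkov, {\it Theta functions for indefinite polarizations},
J. Reine Angew. Math. 573 (2004), 95--116.

\end{thebibliography}

\end{document}
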